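\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\RHom}{\mathop{\rm RHom}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\fd}{\mathop{\rm fd}\nolimits}
\newcommand{\mdim}{\mathop{\rm mdim}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf Conservation Laws of Linear Systems\\ of Partial Differential Equations\par}

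\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study local conservation laws, at generic points, of arbitrary linear systems of partial differential equations with analytic coefficients. We prove that either the system has a Darboux integral, i.e., a nontrivial linear differential expression that is constant along a foliation on each solution, or every conserved $p$-form is equivalent to a polynomial of degree at most $2p$ in the unknowns and their derivatives. We refine this to a sharp bound in terms of the compatibility complex. In particular, a determined system has conservation laws beyond the quadratic ones if and only if it has a Darboux integral, and the nonlinear parts of its symmetries and cosymmetries are functions of such integrals. Examples include multidimensional evolution equations and the Maxwell and linearized Einstein equations on curved backgrounds.
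\end{abstract}

\section{Introduction}

A linear system of differential equations has two natural sources of conservation laws. Solutions of the adjoint system yield conserved currents that are linear in the unknowns. Operators mapping solutions of the system to solutions of its adjoint yield quadratic ones, such as the energy, momentum and charge of a free field \cite[Section~5.3]{Olver}. Whether there are any others has so far been decided equation by equation. Here we settle this question, at generic points, for all linear systems with analytic coefficients.

We consider a system $\cE$ of the form
\begin{equation}\label{sys}
\Delta u=0,\qquad u=(u^1,\dots,u^m)^{\mathsf T},\quad x=(x_1,\dots,x_n),\quad n\ge2,
\end{equation}
where $\Delta$ is an $m'\times m$ matrix of linear differential operators with coefficients holomorphic in a domain of $\mathbb C^n$. Real analytic systems are included by complexification. There are no restrictions on the order, the type or the characteristics, and the system may be over- or underdetermined. Along with conserved currents, which are closed $(n-1)$-forms, we treat conserved $p$-forms for all $p<n$.

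A number of special cases are known. The conservation laws were found for the Klein--Gordon equation in \cite{Tsujishita}, for Maxwell's equations and other massless fields in four-dimensional Minkowski space in \cite{AP1,AP2}, and for the wave equation in the plane in \cite{PC}. For second-order hyperbolic equations in the plane, Anderson and Kamran \cite{AK} showed that form-valued conservation laws of contact degree at least three require termination of the Laplace sequence. There are general vanishing theorems for conserved forms of small degree $p$ \cite{BBH,BG,Vinogradov}, and detailed results for exterior gauge fields \cite{HKS}. Shapovalov and Shirokov \cite{ShSh} studied the linearity of symmetries, in particular for nonparabolic second-order equations. The closest result to ours is due to Popovych and Sergyeyev \cite{PS}. They proved that the conservation laws of a scalar linear evolution equation of order at least two in two independent variables are at most quadratic, and asked whether this extends to more general linear equations.

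There are two obstacles to such an extension. First, a linear expression in $u$ may be constant along a foliation, as is $u_x$ for $u_{xy}=0$. Any function of this expression then gives a conservation law. We call such expressions \emph{Darboux integrals}. Second, conserved forms can be multiplied, and a product of $p$ quadratic one-forms has degree $2p$ in~$u$.

We show that these two phenomena set the exact limits. If there are no Darboux integrals, then every conserved $p$-form is equivalent to a polynomial one of degree at most
\begin{equation}\label{bound}
k_p=\max\{1,\,2(p-\kappa+1)\},
\end{equation}
where $\kappa\ge1$ is an integer read off from the compatibility complex of $\cE$ (Theorem~\ref{ThMain}). If there is a Darboux integral, then there are nontrivial conserved forms of arbitrarily high degree in $u$ (Theorem~\ref{ThConverse}). The bound is attained whenever $1\le\kappa\le p\le n-1$ (Theorem~\ref{ThSharp}). Determined systems and the usual gauge systems have $\kappa\ge n-1$, so for them the bound on currents is two. For determined systems we also describe the nonlinear symmetries and cosymmetries when Darboux integrals are present (Theorem~\ref{ThDet}).

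For constant coefficients the problem is one about resonances $\xi^1+\dots+\xi^k=0$ on the dispersion variety, cf.\ \cite{ZS}. For variable coefficients there is no such variety, and the principal symbol does not suffice: it cannot tell $u_{xy}=u$ from $u_{xy}=0$. Our main tool is Theorem~\ref{ThProduct}, which states that multiplication by solutions of a system without Darboux integrals strictly increases functional dimension. Its proof adapts the formal reduction of Turrittin and Levelt \cite{Levelt,Turrittin} to pseudodifferential coefficients. See \cite{Grigoriev} for related expansions in two variables and \cite{Gabber} for the use of traces in a similar setting.

Below $\p_i=\p/\p x_i$, and $D_i$ is the corresponding total derivative. The \emph{degree} of a conserved form always means its degree as a polynomial in $u$ and the derivatives of $u$.

\section{Linear systems and their Darboux integrals}\label{SecSetup}

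We call a point $x^0$ \emph{generic} if each polynomial over $\mathbb Q$ in the coefficients of $\Delta$ and their derivatives either vanishes identically or is nonzero at $x^0$. The nongeneric points lie in a countable union of analytic hypersurfaces. If the coefficients are constant, then all points are generic.

Fix a generic point and let $\cO$ be the ring of holomorphic germs at it. The coefficients and their derivatives generate a countable subfield of $\cO$. An irreducible polynomial over a subfield of $\cO$ has a discriminant that is nonzero at $x^0$, so its roots lie in $\cO$. We can therefore fix a countable algebraically closed field $K\subset\cO$ that contains the coefficients and is closed under all $\p_i$. Evaluation at $x^0$ embeds $K$ into $\mathbb C$. Finitely many further holomorphic functions can be included in $K$ at the cost of a small shift of $x^0$.

Let $\cD=K[\p_1,\dots,\p_n]$. Modules are left $\cD$-modules, and right modules are identified with left ones by formal adjunction. Unmarked tensor products are over $K$, with $\p_i$ acting by the Leibniz rule. The system is encoded by the module
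\[
M=\cD^m/\cD^{m'}\Delta
\]
of linear differential functions modulo $\cE$. We assume $M\ne0$. The parametric derivatives $z_\alpha$ of a passive form of $\cE$, for a ranking compatible with the order, form a $K$-basis of $M$. By Riquier's existence theorem \cite{Riquier}, finitely many of them can be prescribed arbitrarily, at any point near $x^0$, for an analytic solution. Hence an element of $\cO\otimes M$ that vanishes on all local solutions is zero.

Differential functions are considered near the jet at $x^0$ of an arbitrary analytic solution $u^0$. The shift $u\to u-u^0$ lets us assume $u^0=0$. Differential functions on $\cE$ then form the algebra $\cA$ of convergent power series in $x-x^0$ and finitely many $z_\alpha$, which is a module with $\p_i$ acting as $D_i$. For any module $T$ denote by $H^p(T)$ the cohomology of the complex of forms with coefficients in $T$ and differential $d=\sum_i dx_i\wedge\p_i$. A \emph{conserved $p$-form} is a closed $p$-form with coefficients in $\cA$. Two such forms are \emph{equivalent} if they define the same class in $H^p(\cA)$. The usual space of conservation laws is $H^{n-1}(\cA)$.

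Let $0\le\ell\le n-1$. A \emph{Darboux integral of codimension $\ell$} is a linear differential function $I$, with coefficients holomorphic on some open set, such that in suitable holomorphic coordinates $(y_1,\dots,y_\ell,t_1,\dots,t_{n-\ell})$
\[
D_{t_1}I=\dots=D_{t_{n-\ell}}I=0
\]
on all local solutions, while $I$ does not vanish on all of them. An integral of codimension $\ell$ is also one of any larger codimension. Likewise, a Darboux integral of codimension $\ell$ of a module $N$ is a nonzero element of $\cO\otimes N$ annihilated by $n-\ell$ commuting vector fields that are independent at $x^0$. An integral of $M$ is an integral of $\cE$.

Filter $\cD$ by order, so that $\gr\cD=K[\xi_1,\dots,\xi_n]$. For a finitely generated module $L$, the support of $\gr L$ with respect to a good filtration is the \emph{characteristic variety} of $L$, a cone in $K^n$. Its dimension is denoted by $\dim L$. This is the number of arguments of the arbitrary functions in the general solution of the corresponding system. Put
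\begin{equation}\label{kappa}
N_j=\Ext^j(M,\cD),\qquad d_j=\dim N_j,\qquad \kappa=\min\{2(n-j)-d_j\mid N_j\ne0\}.
\end{equation}
The $N_j$ are the cohomology modules of the formal adjoint of the compatibility complex of $\cE$. The numbers $d_j$ are unchanged by extension of $K$, so they do not depend on $K$ or $x^0$.

\section{Some basic results on modules}\label{SecBasic}

The ring $\cD$ is a Noetherian domain of global dimension at most $n$. For finitely generated $L$,
\begin{equation}\label{ausl}
\Ext^j(L,\cD)=0\quad\mbox{if}\quad j<n-\dim L,\qquad \dim\Ext^j(L,\cD)\le n-j.
\end{equation}
These facts follow from their counterparts for $K[\xi]$, see \cite[Chapter~2]{Bjork}. Filtering by order shows that $\cD\otimes N$ is a free module for every $N$. Consequently,
\begin{equation}\label{dR}
H^p(N\otimes T)=\Tor_{n-p}(N,T).
\end{equation}
Dualizing a finite projective resolution of a finitely generated $L$ gives the spectral sequence
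\begin{equation}\label{ss}
\Ext^q(\Ext^j(L,\cD),T)\ \Longrightarrow\ \Tor_{j-q}(L,T).
\end{equation}

From now on $L$ and $L'$ denote finitely generated modules. We write $\fd T$ for the flat dimension of $T$, and $\mdim T$ for the least dimension of a nonzero finitely generated submodule of $T$, with $\mdim0=\infty$. The next lemma is of a familiar kind, cf.\ \cite{ASZ}.

\begin{lemma}\label{LemFlat}
For arbitrary modules $T$ and $N$ the following holds.

{\rm(i)} $\fd(T\otimes N)\le\fd T$.

{\rm(ii)} If $\fd T\le n-e$, then $\Ext^q(L,T)=0$ whenever $q+\dim L<e$.

{\rm(iii)} If $E\ne0$ is injective, then $\fd E\le n-\mdim E$.

{\rm(iv)} $\mdim(T\otimes N)\ge\mdim T$.
\end{lemma}

\begin{proof}
Flat modules are direct limits of free ones, so tensoring with $N$ preserves flat resolutions. This gives (i). For flat $P$ we have $\Ext^j(L,P)=\Ext^j(L,\cD)\otimes_\cD P=0$ if $j<n-\dim L$, and (ii) follows by dimension shifting. By \eqref{ss}, $\Tor_j(L,E)=\Hom(\Ext^j(L,\cD),E)$, which vanishes for $n-j<\mdim E$ by \eqref{ausl}. This proves (iii). The injective hull $E$ of $T$ has $\mdim E=\mdim T$. Applying (iii), (i) and (ii) with $q=0$ to $E\otimes N\supset T\otimes N$ yields (iv).
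\end{proof}

\begin{lemma}\label{LemKappa}
{\rm(i)} If $\Ext^q(L,M)\ne0$, then $2q+\dim L\ge\kappa$.

{\rm(ii)} If $H^p(M\otimes T)\ne0$, then $\Ext^q(L,T)\ne0$ for some $q$ and $L$ with $q+\dim L\le p$ and $2q+\dim L\le2p-\kappa$.

{\rm(iii)} If $M$ has no Darboux integral of codimension $0$, then $\kappa\ge1$.
\end{lemma}

\begin{proof}
(i) Let $L^*$ and $M^*$ be the duals of finite projective resolutions of $L$ and $M$. Since $\RHom(L,M)=\RHom(M^*,L^*)$, we have $\Ext^{q+j}(N_j,L^*)\ne0$ for some $j$. The complex $L^*$ consists of projective modules in nonnegative degrees, so $q+j\ge n-d_j$ by \eqref{ausl}. It has no cohomology in degrees below $n-\dim L$, so $q+j\ge n-\dim L$. Add these two inequalities.

(ii) By \eqref{dR} and \eqref{ss} we can take $L=N_j$ and $q=p-(n-j)$ for some $j$. The inequalities follow from $d_j\le n-j$ and \eqref{kappa}.

(iii) A nonzero submodule of dimension $0$ is a flat connection of finite rank, and its horizontal sections are integrals of codimension $0$. Thus $\mdim M\ge1$, and the injective hull of $M$ has flat dimension less than $n$. The functor $\Tor_n$ is left exact, so $\fd M<n$ and $N_n=0$. For $j<n$ we have $2(n-j)-d_j\ge n-j\ge1$.
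\end{proof}

To handle nonpolynomial conservation laws we use Taylor's formula. The symmetric power $S^kM$ is a direct summand of $M^{\otimes k}$. Define $\mathsf V_k\colon\cA\to S^kM\otimes\cA$ and $\mathsf R_k\colon S^kM\otimes\cA\to\cA$ by
\begin{gather*}
\mathsf V_k\varphi=\sum z_{\alpha_1}\cdots z_{\alpha_k}\otimes\frac{\p^k\varphi}{\p z_{\alpha_1}\cdots\p z_{\alpha_k}},\\
\mathsf R_k(g\otimes\varphi)=\frac{g}{(k-1)!}\int_0^1(1-\theta)^{k-1}\varphi(x,\theta z)\,d\theta.
\end{gather*}
Since the system is linear, both maps are homomorphisms of modules. The difference $\varphi-\mathsf R_k\mathsf V_k\varphi$ is the Taylor polynomial of $\varphi$ in $z$ of degree at most $k-1$.

\section{Products of solutions of linear systems}\label{SecProducts}

Split the variables as $x=(y,t)$, where $y=(y_1,\dots,y_\ell)$ and $t=(t_1,\dots,t_{n-\ell})$, and let $\eta=(\eta_1,\dots,\eta_\ell)$ be indeterminates. The derivations $\p_x$ and $\p_\eta$ extend uniquely to the algebraic closure $F$ of $K(\eta)$. We equip $Q=F((\ve))$ with the product of symbols
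\begin{equation}\label{star}
f*g=\sum_\alpha\frac{\ve^{|\alpha|}}{\alpha!}\,\p_\eta^\alpha f\;\p_y^\alpha g
\end{equation}
and usually omit the asterisk. Then $Q$ is a skew field in which $\ve$ is central. It is complete for the $\ve$-adic valuation $v$, its valuation ring $Q_0=F[[\ve]]$ has residue field $F$, and $v([f,g])\ge v(f)+v(g)+1$. By a \emph{ramification} we mean passing to $F((\ve^{1/\nu}))$, with the same product \eqref{star}, and extending scalars. We keep the notation $Q$ and $Q_0$ after a ramification.

Let $S$ be a finite-dimensional left vector space over $Q$. A \emph{lattice} $\Lambda$ in $S$ is the $Q_0$-span of a basis, and $\bar\Lambda$ is its reduction modulo the maximal ideal. A set is \emph{bounded} if it lies in a lattice. A \emph{connection} on $S$ is a family of commuting additive operators $\nabla_b$, $b=1,\dots,n-\ell$, with $\nabla_b(fs)=f\nabla_bs+f_{t_b}s$. For $a_b\in\ve^{-1}Q_0$ the operator $B_b=\nabla_b-a_b$ satisfies
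\[
B_b(fs)=fB_bs+\delta_b(f)s,\qquad \delta_b=\p_{t_b}-[a_b,\,\cdot\,],\qquad v(\delta_bf)\ge v(f).
\]
In particular, if $\sigma>0$ and $\ve^\sigma B_b$ preserves a lattice $\Lambda$, then it acts $F$-linearly on $\bar\Lambda$. We drop the index $b$ when only one operator is involved.

\begin{lemma}\label{LemSplit}
Let $\sigma>0$, let $\ve^\sigma B$ preserve $\Lambda$, and let $\bar\Lambda=\bar\Lambda_1\oplus\bar\Lambda_2$ be an invariant decomposition with disjoint spectra. Then $S$ has a $B$-invariant subspace $S_1$ such that $S_1\cap\Lambda$ reduces to $\bar\Lambda_1$.
\end{lemma}

\begin{proof}
Lift bases of the two summands to columns $e^1$ and $e^2$, and write $\ve^\sigma Be^i=\sum_jC_{ij}e^j$. The blocks $C_{12}$ and $C_{21}$ have positive valuation. The entries of $e^1+Ze^2$ span an invariant subspace if
\[
ZC_{22}-C_{11}Z+C_{12}+\ve^\sigma\delta Z-ZC_{21}Z=0.
\]
The map $Z\mapsto Z\bar C_{22}-\bar C_{11}Z$ is invertible on matrices over $F$. Hence this equation can be solved order by order with $v(Z)>0$.
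\end{proof}

\begin{lemma}\label{LemReduction}
Suppose that all $\ve\nabla_b$ preserve a lattice in $S$. After a ramification, $S$ has a filtration by $\nabla$-invariant subspaces in which each successive quotient contains a lattice preserved by all the operators $\nabla_b-a_b$, for some $a_b\in\ve^{-1}Q_0$ depending on the quotient.
\end{lemma}

\begin{proof}
The hypothesis passes to invariant subspaces and quotients. It therefore suffices to find one nonzero invariant subspace with such a lattice.

\emph{Step 1.} For a single operator $\nabla$ we find, after a ramification, $a\in\ve^{-1}Q_0$ and $s\ne0$ such that the set $\{B^js\}_{j\ge0}$ is bounded. We use induction on $r=\dim_QS$. Fix $s\ne0$. We may assume that the vectors $\nabla^js$ span $S$. For any $a\in\ve^{-1}Q_0$ write
\[
B^rs=\sum_{j<r}g_jB^js,\qquad \sigma=\sigma(a)=\max_{j<r}\frac{-v(g_j)}{r-j}.
\]
If $\sigma\le0$, we are done. Otherwise ramify so that $\ve^\sigma$ is defined. The vectors $(\ve^\sigma B)^js$, $j<r$, span a lattice $\Lambda$ preserved by $\ve^\sigma B$. The characteristic polynomial of $\ve^\sigma B$ on $\bar\Lambda$ is
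\[
\chi(\zeta)=\zeta^r-\sum_{j<r}\bar g_j\zeta^j\ne\zeta^r,
\]
where $\bar g_j$ is the residue of $\ve^{(r-j)\sigma}g_j$. Thus $\ve^\sigma B$ is not nilpotent on $\bar\Lambda$, and $\sigma$ is the exact growth rate of the powers of $B$: the least valuation of coordinates of vectors in $B^j\Lambda$ is $-\sigma j$. Changing the lattice alters this quantity by a bounded amount. As $\ve B$ preserves a lattice, $\sigma\le1$.

If $\chi$ has two distinct roots, Lemma~\ref{LemSplit} gives a nonzero proper invariant subspace, and induction applies. Otherwise $\chi=(\zeta-\lambda)^r$ with $\lambda\ne0$. Then $\bar g_{r-1}\ne0$, so $\sigma=-v(g_{r-1})$ and no ramification was needed. Put $a'=a+\lambda\ve^{-\sigma}\in\ve^{-1}Q_0$. The operator $\ve^\sigma(\nabla-a')$ is nilpotent on $\bar\Lambda$, whence $\sigma(a')<\sigma(a)$. The value group is discrete, so this last case can occur only finitely many times in succession.

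\emph{Step 2.} The vectors with bounded $B_b$-orbits form a subspace invariant under all $\nabla_{b'}$. This follows from the formulas
\[
B_b^j(fs)=\sum_{i\ge0}\binom ji\delta_b^i(f)B_b^{j-i}s,\qquad
B_b^j\nabla_{b'}s=\nabla_{b'}B_b^js+\sum_{i\ge1}\binom ji\delta_b^{i-1}(\p_{t_{b'}}a_b)B_b^{j-i}s.
\]
Apply Step~1 for $b=1,\dots,n-\ell$ in turn, each time passing to this subspace. We obtain a nonzero invariant subspace in which each $B_b$ preserves some lattice.

\emph{Step 3.} It remains to find a common lattice in this subspace. The commutators $c_{bb'}=[B_b,B_{b'}]$ belong to $Q$. Let $\sigma$ be the largest of $0$ and the numbers $-v(c_{bb'})/2$. Ramify and put $C_b=\ve^\sigma B_b$. Then $[C_b,C_{b'}]\in Q_0$ and $[C_b,Q_0]\subset Q_0$, so the ring generated by $Q_0$ and the $C_b$ is spanned over $Q_0$ by the ordered monomials $C_1^{j_1}C_2^{j_2}\cdots$. These monomials map a lattice into a bounded set, since each $C_b$ preserves a lattice. Hence some lattice $\Lambda$ is preserved by all $C_b$. If $\sigma>0$, the $C_b$ act $F$-linearly on $\bar\Lambda$ and one of their commutators is a nonzero scalar. Taking the trace gives a contradiction. Thus $\sigma=0$.
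\end{proof}

\begin{theorem}\label{ThProduct}
Let $0\le\ell\le n-1$. If $\mdim T\ge\ell$ and the module $N$ has no Darboux integral of codimension $\ell$, then $\mdim(N\otimes T)\ge\ell+1$.
\end{theorem}

\begin{proof}
Suppose that $0\ne L\subset N\otimes T$ and $\dim L\le\ell$. We may assume that $T$ is finitely generated. If $T'$ is its largest submodule of dimension at most $\ell$, then $\mdim(T/T')>\ell$, and $L\subset N\otimes T'$ by Lemma~\ref{LemFlat}(iv). So we may assume that $\dim T=\mdim T=\ell$.

\emph{Step 1: passage to symbols.} By Noether normalization, after a linear change of $x$ with rational coefficients both $\gr T$ and $\gr L$ are finite over $K[\eta]$, where $\eta$ is the symbol of $\p_y$. Then $T$ and $L$ are finitely generated over $\cD_y=K[\p_y]$. The $\cD_y$-torsion of $T$ is preserved by $\p_t$, because $Ps=0$ implies $P\p_{t_b}s=-P_{t_b}s$. It is thus a $\cD$-submodule of dimension less than $\ell$, and so it vanishes. Therefore $T$ embeds into a free $\cD_y$-module.

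Embed $\cD_y$ into $Q$ by $P(x,\p_y)\mapsto P(x,\eta/\ve)$ and put $S=Q\otimes_{\cD_y}T$. The operators $\p_{t_b}$ induce a connection $\nabla_b$ on $S$. If $(T_j)$ is a good filtration of $T$, then
\begin{equation}\label{lattice}
\Lambda_T=\sum_jQ_0\,\ve^j\otimes T_j
\end{equation}
is a lattice, since $\gr T$ is finite over $K[\eta]$. It is preserved by all $\ve\nabla_b$.

Let $N_F=F\otimes N$, with $\p_x$ acting by the Leibniz rule and $\p_\eta$ acting on the first factor. Formula \eqref{star} makes $\hat N=N_F((\ve))$ a $Q$-bimodule. The natural map
\begin{equation}\label{embed}
N\otimes T\to\hat N\otimes_QS
\end{equation}
is $\cD_y$-linear and commutes with $\p_{t_b}$. It is injective: this is evident for a free $\cD_y$-module in place of $T$, and $T$ embeds into one. The left $Q$-span $\hat L$ of the image of $L$ is therefore nonzero, finite-dimensional and $\nabla$-invariant.

\emph{Step 2: the transport equations.} Ramify and take a filtration $(S_i)$ of $S$ as in Lemma~\ref{LemReduction}. For the least $i$ with $\hat L\subset\hat N\otimes_QS_i$, the image $\hat L'$ of $\hat L$ in $\hat N\otimes_Q(S_i/S_{i-1})$ is nonzero. Let $s_1,\dots,s_r$ be a basis of a lattice in $S_i/S_{i-1}$ preserved by all $B_b=\nabla_b-a_b$. Write $B_bs_j=\sum_kA^b_{jk}s_k$, where $A^b_{jk}\in Q_0$. For $w_j\in\hat N$ we have
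\[
B_b\sum_jw_j\otimes s_j=\sum_k\Bigl(\delta_bw_k+\sum_jw_jA^b_{jk}\Bigr)\otimes s_k,\qquad
\delta_bw=\p_{t_b}w-a_b*w+w*a_b.
\]
The operator $\delta_b$ preserves series of nonnegative valuation. On their residues in $N_F$ it acts as the vector field
\begin{equation}\label{transport}
H_b=\p_{t_b}-\frac{\p h_b}{\p\eta}\cdot\p_y+\frac{\p h_b}{\p y}\cdot\p_\eta,
\end{equation}
where $h_b\in F$ is the residue of $\ve a_b$. As the $B_b$ preserve a common lattice, $[B_b,B_{b'}]\in Q_0$. The vanishing of the coefficient of $\ve^{-1}$ in this commutator means that the functions $\tau_b-h_b$, with $\tau_b$ conjugate to $t_b$, are in involution. Hence the $H_b$ commute.

Consider the elements of $\hat L'$ all of whose components $w_j$ have nonnegative valuation. Their residues form a nonzero $F$-subspace of $N_F^r$. This subspace is finite-dimensional, because elements with $F$-independent residues are $Q$-independent. It is preserved by the operators $w\mapsto H_bw+w\bar A^b$. The components of its elements thus span a \emph{nonzero finite-dimensional $F$-subspace $W\subset N_F$ preserved by all $H_b$}.

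\emph{Step 3: descent.} Choose $\eta^0\in\mathbb C^\ell$ with components algebraically independent over the countable field of values at $x^0$ of elements of $K$. As in Section~\ref{SecSetup}, the field $F$ embeds into the ring of holomorphic germs at $(x^0,\eta^0)$. The commuting flows of the $H_b$ sweep the submanifold $\{t=t^0,\ \eta=\eta^0\}$ into a graph $\eta=\eta(x)$. Restriction to this graph is a $K$-linear embedding $\pi\colon F\to\cO$. The induced injection $\pi\colon N_F\to\cO\otimes N$ intertwines the $H_b$ with the commuting independent vector fields
\[
X_b=\p_{t_b}-\pi(\p h_b/\p\eta)\cdot\p_y.
\]
If the column $w$ is a basis of $W$, then $H_bw=G_bw$ for matrices $G_b$ over $F$ satisfying the zero-curvature conditions. By the Frobenius theorem there is an invertible matrix $G$ over $\cO$ with $X_b(G\pi(w))=0$ for all $b$. A nonzero entry of $G\pi(w)$ is a Darboux integral of $N$ of codimension $\ell$, which is a contradiction.
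\end{proof}

\section{Conservation laws of general linear systems}\label{SecMain}

Fix $p$ with $0\le p\le n-1$. For a module $T$ put
\[
\mu(T)=\min\{2q+\dim L\mid\Ext^q(L,T)\ne0,\ q+\dim L\le p\},
\]
where the minimum of the empty set is $\infty$. The weight $2$ attached to $q$ is what makes this quantity grow with each tensor factor.

\begin{lemma}\label{LemStep}
For any modules $T$ and $N$ we have $\mu(T\otimes N)\ge\mu(T)$. If $N$ has no Darboux integral of codimension $p$, then $\mu(T\otimes N)\ge\mu(T)+1$.
\end{lemma}

\begin{proof}
Let $\Ext^q(L,T\otimes N)\ne0$ and $q+\dim L\le p$. Take a minimal injective resolution $E^\bullet$ of $T$. Since $E^\bullet\otimes N$ is a resolution of $T\otimes N$, we have $\Ext^{q-a}(L,E^a\otimes N)\ne0$ for some $a$ with $0\le a\le q$. Put $e=\mdim E^a$. Lemma~\ref{LemFlat}(i)--(iii) gives
\begin{equation}\label{ineq}
e\le q-a+\dim L.
\end{equation}

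By minimality, the module $Z^a$ of cocycles is essential in $E^a$. It therefore contains a submodule $L'$ of dimension $e$. The inclusion $L'\to E^a$ represents a nonzero class in $\Ext^a(L',T)$. This is clear for $a=0$. For $a>0$, a lift to $E^{a-1}$ would have nonzero image meeting the essential submodule $Z^{a-1}$ trivially. By \eqref{ineq}, $a+e\le p$, so $\mu(T)\le2a+e$. Using \eqref{ineq} again, we get
\[
2q+\dim L\ge2a+e+(q-a)\ge\mu(T).
\]
Equality throughout requires $q=a$ and $\dim L=e$. In that case $\mdim(E^a\otimes N)\le e\le p$. By Theorem~\ref{ThProduct}, $N$ then has a Darboux integral of codimension $e$, and hence one of codimension $p$.
\end{proof}

\begin{theorem}\label{ThMain}
Let $0\le p\le n-1$, suppose that the system \eqref{sys} has no Darboux integral of codimension $p$, and define $k_p$ by \eqref{bound} and \eqref{kappa}. Then the following holds at every generic point.

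{\rm(i)} $H^p(M^{\otimes k}\otimes T)=0$ for all $k>k_p$ and all modules $T$.

{\rm(ii)} Every conserved $p$-form is equivalent to a polynomial one of degree at most $k_p$.

\noindent Moreover, $k_p\le2p$ for $p\ge1$.
\end{theorem}

\begin{proof}
Let $k\ge2$ and $H^p(M^{\otimes k}\otimes T)\ne0$. Put $T'=M^{\otimes(k-1)}\otimes T$. Lemma~\ref{LemKappa}(ii) gives $\mu(T')\le2p-\kappa$. On the other hand, $\mu(M)\ge\kappa$ by Lemma~\ref{LemKappa}(i), and so $\mu(T')\ge\kappa+k-2$ by Lemma~\ref{LemStep}. Hence $k\le2(p-\kappa+1)$, which proves (i).

Let $\omega$ be a conserved $p$-form and $k=k_p+1$. The form $\mathsf V_k\omega$ with coefficients in $S^kM\otimes\cA$ is closed. By (i) with $T=\cA$, it equals $d\beta$ for some $\beta$. Then $\omega-d\mathsf R_k\beta=\omega-\mathsf R_k\mathsf V_k\omega$ is a polynomial of degree at most $k_p$. The last assertion follows from Lemma~\ref{LemKappa}(iii).
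\end{proof}

\begin{remark}
The algebra $\cA$ enters the proof only as a module and through Taylor's formula. For a real analytic system, (ii) therefore also holds for conserved forms of class $C^\infty$. Statement (i) also gives $H^p(\bigwedge^kM\otimes\cA)=0$ for $k>k_p$, i.e., the vanishing of the terms $E_1^{k,p}$ of the $\mathcal C$-spectral sequence \cite{Vinogradov}.
\end{remark}

The next two theorems show that neither the hypothesis nor the bound can be improved. The differential $d$ preserves homogeneous components. Hence a conserved form that is homogeneous of degree $k$ is equivalent to one of lower degree only if it is exact in the complex with coefficients in $S^kM\otimes\cO$.

\begin{theorem}\label{ThConverse}
Suppose that \eqref{sys} has a Darboux integral, and let $p$ be the least codimension of such an integral. Then there is a generic point at which, for every $k\ge\max\{1,2p\}$, the system has a conserved $p$-form of degree $k$ not equivalent to any form of lower degree.
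\end{theorem}

\begin{proof}
Let $I$ be an integral of codimension $p$. If $p=0$, take $I^k$. For $p\ge1$, pass to the coordinates $(y,t)$ from the definition of $I$, and choose $x^0$ and $K$ so that $0\ne I\in M$. Let $f=\exp(\lambda\cdot y)$, where the components of $\lambda\in\mathbb C^p$ are algebraically independent over the values at $x^0$ of elements of $K$. The submodule $R=\cD f\subset\cO$ is then a free $\cD_y$-module with generator $f$. The form
\[
\omega=fI^k\,dy_1\wedge\dots\wedge dy_p
\]
is closed and has coefficients in $S^kM\otimes R$.

We have $S^kM\otimes R=\bigoplus_\alpha\p_y^\alpha(S^kM\otimes f)$. Thus $fI^k$ is not a divergence with respect to $y$ in this module, and the class of $\omega$ in $H^p(S^kM\otimes R)$ is nonzero. There are no integrals of codimension $p-1$, so $H^{p-1}(S^kM\otimes(\cO/R))=0$ by Theorem~\ref{ThMain}(i). Hence the map $H^p(S^kM\otimes R)\to H^p(S^kM\otimes\cO)$ is injective.
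\end{proof}

\begin{theorem}\label{ThSharp}
For any integers $1\le\kappa\le p\le n-1$ there is a system with constant coefficients, with the invariant $\kappa$ and without Darboux integrals, that has a conserved $p$-form of degree $2(p-\kappa+1)$ not equivalent to any form of lower degree.
\end{theorem}

\begin{proof}
Denote the independent variables by $s$, $t_1,\dots,t_{n-\kappa}$, $y_1,\dots,y_{\kappa-1}$, and put $r=p-\kappa+1$. Let each of the $2r$ unknowns $u^1,v^1,\dots,u^r,v^r$ satisfy the equations
\begin{equation}\label{airy}
u_{t_b}=\p_s^{2b+1}u,\qquad b=1,\dots,n-\kappa.
\end{equation}
Take $K=\overline{\mathbb Q}$, so that $\cD=K[\xi]$. The Koszul resolution shows that $N_j\ne0$ only for $j=n-\kappa$, and $d_{n-\kappa}=\kappa$. Thus \eqref{kappa} has the required value.

The derivatives with respect to $s$ and $y$ are parametric. Suppose that a vector field $X=X'+\sum_b\beta_b\p_{t_b}$, where $X'$ involves only $\p_s$ and $\p_y$, annihilates a nonzero linear function. Let $P(x,\p_s,\p_y)\ne0$ be the operator acting in this function on one of the unknowns. Then
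\[
X'\circ P+\sum_b\beta_b(P_{t_b}+P\circ\p_s^{2b+1})=0.
\]
Comparing orders gives $\beta_b=0$ for all $b$, and then $X'=0$. So there are no Darboux integrals.

The one-form
\[
\omega(u,v)=uv\,ds+\sum_b\sum_{j=0}^{2b}(-1)^j(\p_s^{2b-j}u)(\p_s^jv)\,dt_b
\]
is closed modulo the $dy_i$. Hence $\Omega=\omega(u^1,v^1)\wedge\dots\wedge\omega(u^r,v^r)\wedge dy_1\wedge\dots\wedge dy_{\kappa-1}$ is a conserved $p$-form of degree $2r$. Its coefficients lie in the direct summand $\Pi$ of $S^{2r}M$ that is linear in each unknown. We identify $\Pi$ with the polynomial ring in the symbols $\lambda_i$ and $\lambda_i'$ of $\p_s$ acting on $u^i$ and $v^i$ and the corresponding symbols of $\p_y$. The derivations act on $\Pi$ as multiplication by
\[
\xi_s=\sum_i(\lambda_i+\lambda_i'),\qquad \xi_{t_b}=\sum_i\bigl(\lambda_i^{2b+1}+(\lambda_i')^{2b+1}\bigr)
\]
and by the sums $\xi_y$ of the symbols of $\p_y$.

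Let $\Pi'$ be the local ring of $\Pi$ at a point where $\lambda_i'=-\lambda_i$, the $\lambda_i^2$ are distinct, and all symbols of $\p_y$ vanish. At this point $\xi=0$, while $\omega(u^i,v^i)=ds+\sum_b(2b+1)\lambda_i^{2b}dt_b$. By the Vandermonde formula, $\Omega$ does not vanish there, so its class in $H^p(\Pi')$ is nonzero. By the same formula, the $p$ functions $\xi_s,\xi_{t_1},\dots,\xi_{t_{r-1}},\xi_y$ have independent differentials at this point. Thus $\Pi'$ is flat over the polynomial ring in these functions, and the Koszul resolution in the remaining variables gives $\fd\Pi'\le n-p$. By \eqref{dR}, $H^{p-1}(\Pi'\otimes(\cO/K))=0$. Therefore $\Omega$ is not exact with coefficients in $\Pi'\otimes\cO$, and hence not with coefficients in $S^{2r}M\otimes\cO$.
\end{proof}

\section{Determined systems}\label{SecDet}

We call \eqref{sys} \emph{determined} if $\Delta$ is square and there are no differential identities between its rows. Equivalently, $\Delta$ is invertible over the skew field of fractions of $\cD$. All scalar equations and all systems in evolution or Kovalevskaya form are determined, and so is the adjoint $\Delta^\dagger v=0$ of a determined system.

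For such a system $\fd M\le1$ and $\dim M\le n-1$. Hence $\mdim M=n-1$ by Lemma~\ref{LemFlat}(ii), and $\kappa\ge n-1$. A Darboux integral of codimension $\ell$ generates a module of dimension at most $\ell$, so the only possible codimension is $n-1$. Theorems~\ref{ThMain} and~\ref{ThConverse} give the following answer to the question of \cite{PS}.

\begin{corollary}\label{CorDet}
The conservation laws of a determined linear system are at most quadratic at all generic points if and only if the system has no Darboux integrals.
\end{corollary}

We now allow Darboux integrals. Let $X\ne0$ be a vector field with coefficients in $K$. For a module $N$ denote by $N^X$ the set of \emph{$X$-finite} elements, i.e., those lying in a finite-dimensional $X$-invariant $K$-subspace. This is a submodule, since vector fields form a finite-dimensional $K$-space preserved by $[X,\,\cdot\,]$. The quotient $N/N^X$ has no nonzero $X$-finite elements. Furthermore,
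\begin{equation}\label{finite}
N^X=0\quad\Longrightarrow\quad(N\otimes N')^X=0\quad\mbox{for all }N'.
\end{equation}
Indeed, $N$ is then torsion-free over the principal ideal domain $K[X]$, hence a union of free $K[X]$-modules, and $K[X]\otimes N'$ is free. The same statements hold over $F$ for the vector fields \eqref{transport}.

A finite-dimensional $X$-invariant subspace acquires over $\cO$ a basis annihilated by $X$. Thus $\cO\otimes M^X$ is spanned by Darboux integrals along $X$. If $M^X\ne0$, its characteristic variety is the hyperplane $X\cdot\xi=0$, because $\mdim M=n-1$. Up to proportionality there are therefore finitely many fields $X_1,\dots,X_r$ with $M^{X_i}\ne0$. The sum of these submodules is direct, since distinct hyperplanes meet in dimension $n-2$.

\begin{lemma}\label{LemDet}
Let $T$ and $T'$ be nonzero submodules of $M$, where $\cE$ is determined, and let $L\subset T\otimes T'\otimes\cA$ have dimension at most $n-1$. Then
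\[
L\subset\sum_XT\otimes(T')^X\otimes\cA,
\]
where $X$ runs over the vector fields for which the hyperplane $X\cdot\xi=0$ lies in the characteristic variety of $T$.
\end{lemma}

\begin{proof}
We use the proof of Theorem~\ref{ThProduct} with $\ell=n-1$, so there is a single variable $t$. Apply Lemma~\ref{LemSplit} to $\ve\nabla$ and the lattice \eqref{lattice}. It gives an invariant decomposition $S=\bigoplus_hS_h$, where $h$ runs over the eigenvalues of $\ve\nabla$ on $\bar\Lambda_T$ and the powers of $\ve\nabla-h$ tend to zero on $S_h$. Consequently, for every quotient in the filtration of $S_h$ from Lemma~\ref{LemReduction}, the residue of $\ve a$ is $h$. Let $H$ be the corresponding vector field \eqref{transport}.

If a homogeneous polynomial $\chi(\eta,\tau)$ annihilates $\gr T$, then $\chi(\eta,\ve\nabla)$ annihilates $\bar\Lambda_T$. Hence $(\eta,h)$ lies on the characteristic variety of $T$. In particular, $h$ is a root of a nonzero homogeneous polynomial, so $h=\eta\cdot h_\eta$.

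The space of $H$-finite elements of $F\otimes T'$ is invariant under $\p_x$ and $\p_\eta$. The field of constants of $\p_\eta$ in $F$ is $K$. Differentiating a reduced echelon basis with respect to $\eta$ thus shows that this space is $F\otimes T'_h$ for a submodule $T'_h\subset T'$.

Suppose that $0\ne w\in T'_h$. Since $\p_\eta w=0$ and $w$ is $H$-finite, $w$ is annihilated by an operator in $F[\p_x]$ whose principal part is a power of $X=\p_t-h_\eta\cdot\p_y$. The characteristic variety of $\cD w$ has dimension $n-1$, so over $F$ it is the hyperplane $X\cdot\xi=0$. As this variety is defined over $K$, the components of $h_\eta$ lie in $K$. Then $h$ is linear in $\eta$, and the hyperplane lies in the characteristic variety of $T$. Moreover, $H$ acts on $T'$ as $X$, so $T'_h=(T')^X$.

Now put $N=(T'/T'_h)\otimes\cA$. By \eqref{finite}, $N_F$ has no nonzero $H$-finite elements. Step~2 of the proof of Theorem~\ref{ThProduct} then shows that $L$ has zero image in $\hat N\otimes_QS_h$. This holds for each $h$. By injectivity of \eqref{embed}, $L$ has zero image in $T\otimes(T'/\sum_hT'_h)\otimes\cA$.
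\end{proof}

Recall that \emph{generalized symmetries} in evolutionary form and \emph{cosymmetries} are the solutions $\varphi\in\cA^m$ of $\Delta\varphi=0$ and $\Delta^\dagger\varphi=0$, respectively. Characteristics of conservation laws are cosymmetries~\cite{Olver}.

\begin{theorem}\label{ThDet}
At a generic point, every generalized symmetry of a determined linear system is a sum of symmetries
\[
\varphi=\varphi_0+\varphi_1+\dots+\varphi_r,
\]
where $\varphi_0$ is affine in $u$ and its derivatives, and for $i\ge1$ the term $\varphi_i$ is a function of $x$ and finitely many Darboux integrals along $X_i$. The same holds for cosymmetries. In particular, if there are no Darboux integrals, then all symmetries and cosymmetries are affine.
\end{theorem}

\begin{proof}
Both $\Delta$ and $\Delta^\dagger$ are determined, so each component of $\varphi$ is annihilated by a nonzero element of $\cD$. The components of the Hessian $\mathsf V_2\varphi$ therefore generate a submodule of $M\otimes M\otimes\cA$ of dimension at most $n-1$. By Lemma~\ref{LemDet} with $T=T'=M$ and the symmetry of the Hessian, they lie in $\bigoplus_{i,j}M^{X_i}\otimes M^{X_j}\otimes\cA$. The projections with $i\ne j$ vanish by the same lemma with $T=M^{X_i}$ and $T'=M^{X_j}$.

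Thus $\mathsf V_2\varphi=\sum_i\psi_i$, where $\psi_i$ has components in $S^2M^{X_i}\otimes\cA$. These submodules form a direct sum, so each $\psi_i$ satisfies the same linear system as $\varphi$. So do $\varphi_i=\mathsf R_2\psi_i$ and the affine function $\varphi_0=\varphi-\mathsf R_2\mathsf V_2\varphi$.

Finally, take as coordinates a basis of $M$ containing bases of all the $M^{X_i}$. A second derivative of $\varphi$ vanishes unless both coordinates belong to the same $M^{X_i}$. Hence $\psi_i$ and $\varphi_i$ depend only on $x$ and the coordinates from $M^{X_i}$.
\end{proof}

\section{Examples}\label{SecExamples}

The absence of Darboux integrals can often be seen from the principal symbol.

\begin{proposition}\label{PropSymbol}
Let $G$ be an $m''\times m'$ matrix of differential operators with holomorphic coefficients, $m''\ge0$, such that $G\Delta=0$. Suppose that at each point $x$

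{\rm(a)} the principal symbol of $G$ has rank $m''$ outside a set of codimension at least $3$ in $\mathbb C^n$;

{\rm(b)} the principal symbol of $\Delta$ has rank $m'-m''$ outside an algebraic hypersurface containing no hyperplane.

\noindent Then \eqref{sys} has no Darboux integrals. At points generic for $\Delta$ and $G$, its conserved currents are at most quadratic and its conserved $p$-forms with $p\le n-2$ are at most linear, up to equivalence.
\end{proposition}

\begin{proof}
By the Buchsbaum--Eisenbud criterion \cite[Theorem~20.9]{Eisenbud}, a complex
\[
0\to K[\xi]^{m''}\to K[\xi]^{m'}\to K[\xi]^m
\]
is exact if its maps have ranks $m''$ and $m'-m''$ outside sets of codimension at least $2$ and $1$, respectively. This applies to the complex of symbols. Hence $G$ and $\Delta$ give a free resolution of $M$, and $\gr M$ is the cokernel of the symbol of $\Delta$. We get $N_j=0$ for $j>2$ and $d_2\le n-3$ by (a). Thus $\kappa\ge n-1$.

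By the Auslander--Buchsbaum formula and (a), the associated primes of $\gr M$ have height at most one. By (b), none of them contains a nonzero linear form. A relation $XI=0$ is therefore impossible: after including the coefficients of $X$ and $I$ in $K$, it would make the symbol of $X$ a zero divisor on $\gr M$. It remains to apply Theorem~\ref{ThMain}.
\end{proof}

\begin{example}
On any analytic pseudo-Riemannian manifold of dimension $n\ge3$ the null cone contains no hyperplane. Proposition~\ref{PropSymbol} with $m''=0$ thus covers the Laplace, Klein--Gordon and Dirac equations with arbitrary analytic lower-order terms. By Theorem~\ref{ThDet}, their generalized symmetries are affine.

Taking for $G$ the divergence, we also cover Maxwell's equations $d{*}dA=0$ and the Einstein equations linearized at any analytic Einstein metric. In these two cases the transposed symbols of $G$ are $c\mapsto c\,\xi$ and $v\mapsto\xi\otimes v+v\otimes\xi$. They are injective for all complex $\xi\ne0$, and off the null cone their images are the kernels of the symbols of $\Delta$. Hence all conserved currents of these systems, whether gauge invariant or not, are at most quadratic.
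\end{example}

\begin{example}
A determined system with constant coefficients has a Darboux integral if and only if the complete symbol $\det\Delta(\xi)$ has a factor of degree one.

Indeed, take for $K$ a field of constants. The associated primes of $M$ are generated by the irreducible factors of $\det\Delta(\xi)$. A factor $X\cdot\xi-c$ yields a nonzero $w\in M$ with $Xw=cw$, and an exponential multiple of $w$ is a Darboux integral. Suppose now that there is no such factor. The associated varieties of $M\otimes M$ are the products $V_1\times V_2$ of components of $\{\det\Delta=0\}$. The tangent hyperplanes of $V_1$ are not all parallel, so the addition map $V_1\times V_2\to K^n$ is dominant. Hence $M\otimes M$ is torsion-free over $K[\xi]$, i.e., it is a union of submodules of free modules. This property survives extension of $K$ to any differential field. But $XI=0$ would give $X(I\otimes I)=0$.

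For instance, the conservation laws of $u_{xy}=u$ and of the linearized Kadomtsev--Petviashvili equation $(u_t+u_{xxx})_x=\pm u_{yy}$ are at most quadratic, including those that depend explicitly on the independent variables.
\end{example}

\begin{example}
Consider a scalar evolution equation $u_t=A(t,x,\p_x)u$ of order at least two in any number of space variables. Let $P(t,x,\p_x)\ne0$, and let $X'$ be a vector field in the space directions. If $\beta\p_t+X'$ annihilates $Pu$, then $\beta(P_t+P\circ A)+X'\circ P=0$. Comparing orders gives $\beta=0$ and then $X'=0$. So all conservation laws are at most quadratic, and all symmetries and cosymmetries are affine. For one space variable, the statements on conservation laws and cosymmetries were proved in \cite{PS}, where smooth coefficients are allowed.
\end{example}

\begin{example}
In the presence of Darboux integrals, a conserved current need not be a function of them, even though the nonlinear part of its characteristic is. Take the equations of acoustics $u_t=-\nabla\rho$, $\rho_t=-\mathop{\rm div}u$ in five space dimensions, and put $\alpha=u\cdot dx-\rho\,dt$. The form $d\alpha$ does not contain $dt$, and its coefficients, the components of the vorticity, are Darboux integrals along $\p_t$. Since $(d\alpha)^3=0$, the generalized helicity $\alpha\wedge d\alpha\wedge d\alpha$ is a cubic conserved current. It involves $u$ itself, while its characteristic is quadratic in the vorticity, in agreement with Theorem~\ref{ThDet}.
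\end{example}

\section{Conclusions}

We have shown that the conserved forms of a linear analytic system are, up to equivalence, polynomials of bounded degree exactly when the system has no Darboux integrals, and we have found the sharp bound (Theorems~\ref{ThMain}--\ref{ThSharp}). For determined systems without such integrals, and for the gauge systems of Proposition~\ref{PropSymbol}, finding all local conservation laws thus reduces to finding the linear and quadratic ones. For the remaining determined systems, Theorem~\ref{ThDet} confines all nonlinearity in symmetries and characteristics to functions of Darboux integrals.

Our arguments require analytic coefficients and generic points, and they do not address conservation laws that are nontrivial only near singular points or only globally. It would also be interesting to extend Theorem~\ref{ThDet} to overdetermined systems, where Darboux integrals of different codimensions can coexist.

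\end{document}
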